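# Chang's theorem for the primes and for polynomial sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramaré proved Rudin and Chang type inequalities for primes and squares, assuming that all signed sums of the frequencies avoid the rationals of small denominator. For the primes we remove this assumption, and we extend the inequality to $k$-fold sums of frequencies, answering a question of Ramaré. We also prove Chang's theorem, with the optimal bound $O(A^2\log 2K)$, for the values of any integer polynomial at the integers or at the primes.

## 1. Introduction

Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=\exp(2\pi it)$, and let $\|t\|$ be the distance to the nearest integer. The letter $u$ denotes a vector in $\{0,\pm1\}^d$, and $|u|$ is the size of its support. For $\mathcal X=\{x_1,\dots,x_d\}\subset\mathbb T$, put $u\cdot x=\sum u_ix_i$ and $x_I=\sum_{i\in I}x_i$. Let $\langle\mathcal X\rangle$ be the set of all $u\cdot x$.

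For $0<\delta\le1/2$, call $\mathcal X$ **$\delta$-dissociated** if $\|u\cdot x\|\ge\delta$ for all $u\ne0$. Its subset sums are then $\delta$-separated, so $2^d\delta\le1$. We write
$$\hat f(\alpha)=\sum_n f(n)e(\alpha n),\qquad \hat f_P(\alpha)=\sum_n f(n)e(\alpha P(n)).$$

### Previous results

Chang's theorem [C] concerns a set $S$ of density $1/K$ in a cyclic group. It places all frequencies with $|\hat 1_S|\ge|S|/A$ in some $\langle\mathcal D\rangle$ with $|\mathcal D|\ll A^2\log 2K$. Bourgain [B2] extended it to $k$-fold sums of a dissociated set; see also [Sh].

If $S$ has relative density $1/K$ in the primes up to $N$, Chang's theorem gives only $A^2\log(K\log N)$. For the squares it gives nothing. Restriction estimates [B1, GT1, R2] lose a power of $K$ instead. Sanders's version for general measures [Sa, Lemma 4.6] uses a notion of dissociativity that depends on the measure, so it does not directly give a spanning set.

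The best results I know for these sequences are those of Ramaré [R1]. Let $0<\kappa\le 1/2$ and $z_0\ge2$. Let $\delta_*$ be the least distance from a sum $u\cdot x$, $u\neq0$, to a fraction whose denominator is at most $N^\kappa$ and has no prime factor below $z_0$. His Theorem 1.2 states that, for $f$ supported on a set $S$ of primes in $[N^\kappa,N]$,
$$\sum_{x\in\mathcal X}|\hat f(x)|^2\le 9|S|\,\|f\|_2^2\log\frac{64(N+\delta_*^{-1})\log z_0}{\kappa|S|\log N}.\tag{1}$$

The condition $\delta_*\gg1/N$ is much stronger than $1/N$-dissociativity. For instance, if $qb\equiv1\pmod U$, then $b/U$ is within $1/(qU)$ of a fraction of denominator $q$. Ramaré states a Chang theorem for primes only modulo $U=U_1U_2$, where $U_1,U_2\in[N^{1/4},N^{3/4}]$ are primes. It uses two spanning sets of size at most $30A^2\exp(U/N)\log 8K$.

For squares he gives an analogue of (1), again in terms of $\delta_*$, but no Chang theorem. He asks whether Bourgain's extension holds for primes or squares.

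### New results

**Theorem 1.** Let $N\ge2$, and let $\mathcal X$ be $1/N$-dissociated. Let $f$ be supported on a nonempty set $S$ of primes up to $N$, and put $K=\pi(N)/|S|$.

(a) If $0<\gamma<1/2$ and $\sum|\zeta_i|^2\le1$, then
$$\frac1{\pi(N)}\sum_{p\le N}\exp\Big(\gamma\Big|\sum_i\zeta_ie(x_ip)\Big|^2\Big)\le C_\gamma .$$

(b) For every $\varepsilon>0$,
$$\sum_{x\in\mathcal X}|\hat f(x)|^2\le|S|\,\|f\|_2^2\,\big((2+\varepsilon)\log K+C_\varepsilon\big).$$

(c) There is an absolute constant $C$ such that, for every $k\ge1$,
$$\sum_{|I|=k}|\hat f(x_I)|^2\le|S|\,\|f\|_2^2\;C^k\Big(1+\frac{\log K}{k}\Big)^k.$$

For a $\delta$-dissociated set, apply (b) with $N+\delta^{-1}$ in place of $N$. This gives
$$\sum_{x\in\mathcal X}|\hat f(x)|^2\le(2+\varepsilon)|S|\,\|f\|_2^2\log\frac{C'_\varepsilon(N+\delta^{-1})}{|S|\log N}.$$
Thus (1) holds without any Diophantine condition, apart from the value of the constant inside the logarithm, which we do not compute.

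**Corollary 2.** Let $S,K$ be as above, let $A\ge1$, and put $\Gamma=\{\alpha\in\mathbb T:|\hat1_S(\alpha)|\ge|S|/A\}$. For every integer $U\ge2$ there are $\mathcal D,\mathcal D'\subset\Gamma$, each of size at most
$$A^2\big((2+\varepsilon)\log(K(1+U/N))+C_\varepsilon\big),$$
such that every point of $\Gamma$ is within $1/U$ of $\langle\mathcal D\rangle$, and $\Gamma\cap U^{-1}\mathbb Z\subset\langle\mathcal D'\rangle\subset U^{-1}\mathbb Z$.

In the next two theorems, $P\in\mathbb Z[t]$ has degree $D\ge2$, and $N\ge 2$ is an integer. The set $\Omega$ is either $\{1,\dots,N\}$ or the set of primes up to $N$. The function $f\ne0$ is supported on $S\subset\Omega$, and $K=|\Omega|/|S|$.

**Theorem 3.** Let $A\ge1$. Suppose that $\mathcal X$ is $\delta$-dissociated and that $|\hat f_P(x)|\ge|S|^{1/2}\|f\|_2/A$ for all $x\in\mathcal X$. Then
$$|\mathcal X|\ll_P A^2\log 2K+\log\Big(1+\frac1{\delta N^D}\Big).$$
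In particular, there is a set $\mathcal D$ of size $O_P(A^2\log2K)$ such that every $\alpha$ with $|\sum_{n\in S}e(\alpha P(n))|\ge|S|/A$ lies within $N^{-D}$ of $\langle\mathcal D\rangle$.

**Theorem 4.** Let $\mathcal X\neq\emptyset$ be $N^{-D}$-dissociated, and put $\ell=\log(10|\mathcal X|)$. Then
$$\sum_{x\in\mathcal X}|\hat f_P(x)|^2\ll_P|S|\,\|f\|_2^2\;\ell\log2K,$$
and for every $k\ge1$,
$$\sum_{|I|=k}|\hat f_P(x_I)|^2\le|S|\,\|f\|_2^2\,\big(C_P\,\ell\log(K\ell)\big)^k.$$

Section 6 shows that the order $A^2\log 2K$ is optimal for every sequence considered. It also shows that the factors $\ell$ and $\ell^k$ are necessary for the squares. So Bourgain's extension holds without loss for the primes. For the squares it needs a logarithmic loss, although Chang's theorem does not.

### Tools and credits

We use the enveloping sieve [RR, GT1], with a dyadic decomposition and divisor moment bound as in [B1]. Replacing cosines by random signs is a standard device for multiplicative systems. Lemma 9 adapts Bedert's support compression [Be], and permits a $W$-trick [G] with $W$ exponentially large in $|\mathcal X|$. The main new ingredient for polynomials is Lemma 10. Its proof exploits the small additive energy of fractions with different denominators, an idea of Bloom and Maynard [BM].

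As usual, $\omega(q)$ is the number of distinct prime factors of $q$. The constant $C$ may change from line to line.

## 2. Passing to the discrete cube

Give $\{\pm1\}^d$ the uniform probability measure. Write $r_I=\prod_{i\in I}r_i$, and define $T_\rho r_I=\rho^{|I|}r_I$. For $0\le\rho\le1$, the operator $T_\rho$ is positive and is a contraction on every $L^s$, $s\ge1$. We use Bonami's inequalities [O, Chapters 9–10]:
$$\|T_\rho g\|_2\le\|g\|_{1+\rho^2},\qquad \|g\|_s\le(s-1)^{k/2}\|g\|_2\quad(\deg g\le k,\ s\ge2).\tag{2}$$

Given $x_1,\dots,x_d$ and phases $\theta_i\in\mathbb T$, put $X_i(n)=\cos2\pi(x_in+\theta_i)$. For a finite complex measure $\mu$ on $\mathbb Z$, define
$$\mathcal R\mu(r)=\sum_n\mu(n)\prod_{i}(1+r_iX_i(n)).$$
The coefficient of $r_I$ is $2^{-|I|}\sum_{\operatorname{supp}u=I}e(u\cdot\theta)\hat\mu(u\cdot x)$. By Cauchy–Schwarz,
$$\|T_\rho\mathcal R\mu\|_2^2\le\sum_u(\rho^2/2)^{|u|}|\hat\mu(u\cdot x)|^2.\tag{3}$$

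For fixed $n$, the product $\prod(1+\rho r_iX_i(n))$ is the density of independent signs with means $\rho X_i(n)$. So for $\mu\ge0$, multilinear $F$ and convex $\Phi\ge0$, Jensen's inequality gives
$$\int\Phi\big(F(\rho X_1,\dots,\rho X_d)\big)\,d\mu\le\mathbb E_r\big[\Phi(F(r))\,T_\rho\mathcal R\mu(r)\big].\tag{4}$$

For $0<\eta\le1/2$, consider the probability measure
$$\lambda_\eta(n)=\eta\Big(\frac{\sin\pi\eta n}{\pi\eta n}\Big)^2,\qquad \hat\lambda_\eta(\alpha)=(1-\|\alpha\|/\eta)_+ .$$
It satisfies $\lambda_\eta(q\mathbb Z)=1/q$ for $q\le1/\eta$. If $\mathcal X$ is $\eta$-dissociated, then $\mathcal R\lambda_\eta=1$. Jensen's inequality, followed by averaging over $r$, then gives
$$\|\mathcal R(h\lambda_\eta)\|_s\le\|h\|_{L^s(\lambda_\eta)}\qquad(s\ge1).\tag{5}$$

**Lemma 5.** Let $\mathcal X$ be $\eta$-dissociated, let $q,L$ be positive integers, let $\alpha_0\in\mathbb T$, and let $0<\tau\le1/4$. Let $\mathcal E$ be the set of $u$ for which $u\cdot x$ is within $L\eta/2$ of $\alpha_0+q^{-1}\mathbb Z$. Then
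$$\sum_{u\in\mathcal E}\tau^{|u|}\le4(qL)^{8\tau}.$$

*Proof.* If $qL\eta>1/2$, then $2^d<2qL$. The sum over all $u$ is then $(1+2\tau)^d\le(2qL)^{3\tau}$, which suffices.

Otherwise put
$$h(n)=q1_{q\mid n}\,e(-\alpha_0n)\,\frac1L\Big|\sum_{t=1}^Le(t\eta n)\Big|^2.$$
Then $h(n)\lambda_\eta(n)=q1_{q\mid n}e(-\alpha_0n)\lambda_{L\eta}(n)$. Hence $\|h\|_{L^1(\lambda_\eta)}=1$, while $|h|\le qL$. Also,
$$\widehat{h\lambda_\eta}(\alpha)=\sum_{a\bmod q}\hat\lambda_{L\eta}(\alpha-\alpha_0+a/q).$$
This is nonnegative, and is at least $1/2$ when $\alpha=u\cdot x$ with $u\in\mathcal E$.

Let $g=\mathcal R(h\lambda_\eta)=\sum g_Ir_I$, with all phases zero. Let $m_I$ count the $u\in\mathcal E$ with support $I$. Then $m_I\le m_I^2\le4^{|I|+1}g_I^2$. By (2) and (5),
$$\sum_I\tau^{|I|}m_I\le4\|T_{2\sqrt\tau}\,g\|_2^2\le4\|h\|_{L^{1+4\tau}(\lambda_\eta)}^2\le4(qL)^{8\tau}.\qquad\square$$

We will repeatedly use duality in the following form. If $\mathbb E_{n\in S}|\sum_j\zeta_je(\alpha_jP(n))|^2\le M$ for all unit vectors $\zeta$, then $\sum_j|\hat f_P(\alpha_j)|^2\le M|S|\|f\|_2^2$ for all $f$ supported on $S$.

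**Lemma 6.** Let $\Omega$ be a finite set, let $P:\Omega\to\mathbb Z$, and let $\mu$ be the law of $P(n)$ for uniform $n\in\Omega$. Suppose that $\|T_\rho\mathcal R\mu\|_2\le H$ for all phases, where $0<\rho\le 1\le H$. If $f$ is supported on $S\subset\Omega$ and $K=|\Omega|/|S|$, then
$$\sum_{|I|=k}|\hat f_P(x_I)|^2\le|S|\,\|f\|_2^2\Big(\frac{48}{\rho^2}\Big(1+\frac{\log KH}k\Big)\Big)^k.$$

*Proof.* For a unit vector $(\zeta_I)_{|I|=k}$, put $F(n)=\sum\zeta_Ie(x_In)$ and $F_\theta(r)=\sum\zeta_Ie(-\theta_I)r_I$. Since $e(x_in)=2\int_{\mathbb T} e(-\theta_i)X_i(n)\,d\theta_i$, we have
$$F=(2/\rho)^k\int_{\mathbb T^d}F_\theta(\rho X_1,\dots,\rho X_d)\,d\theta.$$
For $t\ge1$, inequality (4), Cauchy–Schwarz and (2) give
$$\int|F|^{2t}d\mu\le(2/\rho)^{2kt}H\sup_\theta\|F_\theta\|_{4t}^{2t}\le H(16t/\rho^2)^{kt}.$$
Thus $\mathbb E_{n\in S}|F(P(n))|^2\le(KH)^{1/t}(16t/\rho^2)^k$. Take $t=1+k^{-1}\log KH$ and apply duality. $\square$

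## 3. The primes

Let $c_q$ be the Ramanujan sum, and let $\sum^\flat$ denote a sum over squarefree integers. For $z\ge1$, put
$$b_l=\prod_{p\mid l}\frac{-c_p}{p-1},\qquad G=\sum_{l\le z}^\flat\frac1{\varphi(l)},\qquad \beta=\frac1G\Big(\sum_{l\le z}^\flat b_l\Big)^2,\qquad \nu=\beta+G1_{[1,z]}.$$
It is classical that $\max(1,\log z)\le G\ll\log2z$. For a prime $p>z$ and squarefree $l\le z$ we have $b_l(p)=1/\varphi(l)$. Hence $\nu\ge0$ everywhere and $\nu(p)\ge G$ at every prime.

**Lemma 7.** We have $\beta=\sum_{q\le z^2}^\flat w(q)c_q$ with $|w(q)|\le3^{\omega(q)}/\varphi(q)$.

*Proof.* Expand each product $b_lb_{l'}$ using
$$b_p^2=\frac1{p-1}-\frac{p-2}{p-1}b_p.$$
A term $b_q$ arises from factorisations $q=q_1q_2q_3$, $l=hq_1q_3$, $l'=hq_2q_3$. Its coefficient has modulus at most $1/\varphi(h)$. Sum over squarefree $h\le z$ and over the $3^{\omega(q)}$ factorisations of $q$. $\square$

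**Proposition 8.** Let $\mathcal X$ be $1/N$-dissociated, and let $\mu$ be the uniform probability measure on the primes up to $N$. For $0<\rho<1$ and $1\le s<\infty$,
$$\|T_\rho\mathcal R\mu\|_s\le C_{\rho,s},$$
uniformly in $N$, $\mathcal X$ and the phases.

*Proof.* We may assume that $s\ge2$ is an integer and that $\rho=4^{-t}$ with $0<t\le1$. Implied constants may depend on $s$, $\rho$ and $\varepsilon$.

Take $z=N^{1/(4s)}$ and $\lambda=\lambda_{1/(2N)}$. Since $\lambda\gg1/N$ on $[1,N]$, Chebyshev's estimate gives $\mu\le C\nu\lambda$. By positivity it suffices to bound $T_\rho\mathcal R(\nu\lambda)$. The term $G1_{[1,z]}$ contributes $O(1)$ by (5), since $G^sz/N\ll1$.

For $Q=1,2,4,\dots$, put
$$\beta_Q=\sum_{Q\le q<2Q}w(q)c_q,\qquad g_Q=\mathcal R(\beta_Q\lambda).$$

*A high moment.* Lemma 7 and the bound $|c_q(n)|\le\sum_{l\mid(q,n)}l$ give
$$|\beta_Q(n)|\ll Q^\varepsilon\,\#\{l\le\min(2Q,z^2):l\mid n\}.$$
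Any $2s$ integers up to $z^2$ have least common multiple at most $N$. So the $2s$-th moment of this divisor count under $\lambda$ is at most
$$\sum_{l_1,\dots,l_{2s}\le2Q}\frac1{[l_1,\dots,l_{2s}]}\ll Q^\varepsilon,$$
by the divisor bound. By (5), $\|g_Q\|_{2s}\ll Q^\varepsilon$ for every $\varepsilon>0$.

*A power saving.* Distinct fractions with denominators up to $z^2$ are at least $1/N$ apart. Hence at most one term is nonzero in
$$\widehat{\beta_Q\lambda}(\alpha)=\sum_{Q\le q<2Q}w(q)\sum_{\substack{a\bmod q\\(a,q)=1}}\hat\lambda(\alpha+a/q).$$
Apply (3), and then Lemma 5 with $\eta=1/N$, $L=1$ and $\tau=1/32$. We get
$$\|T_{1/4}\,g_Q\|_2^2\le4\sum_{Q\le q<2Q}w(q)^2q^{1/4}\ll Q^{-1/2}.$$

*Interpolation.* Hölder's inequality on the coefficients of $g_Q$ gives
$$\|T_\rho g_Q\|_2\le\|T_{1/4}\,g_Q\|_2^t\,\|g_Q\|_2^{1-t}\ll Q^{-t/4+\varepsilon}.$$
By Cauchy–Schwarz,
$$\|T_\rho g_Q\|_s^s\le\|T_\rho g_Q\|_2\,\|T_\rho g_Q\|_{2s-2}^{s-1}\ll Q^{-t/4+s\varepsilon}.$$
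Choose $\varepsilon=t/(8s)$ and sum the norms over dyadic $Q$. $\square$

*Proof of Theorem 1.* Part (c) follows from Lemma 6 and Proposition 8 with $\rho=1/2$ and $s=2$.

For (a), put $F(n)=\sum\zeta_ie(x_in)$. Choose $\rho<1$, an integer $J\ge3$ and conjugate exponents $s,s'\in(1,\infty)$ so that $\gamma'=\gamma/(\rho\cos(\pi/J))^2$ satisfies $s'\gamma'<1/2$. Then
$$\exp(\gamma|F|^2)\le\sum_{j=1}^J\exp\Big(\gamma'\big(\rho\operatorname{Re}(e(j/J)F)\big)^2\Big).$$
For each $j$ and suitable phases, $\operatorname{Re}(e(j/J)F)=\sum|\zeta_i|X_i$. Put $\Lambda(r)=\sum|\zeta_i|r_i$. By (4) and Hölder's inequality, the $j$-th term has $\mu$-integral at most
$$\|T_\rho\mathcal R\mu\|_s\,\|\exp(\gamma'\Lambda^2)\|_{s'}.$$
This is bounded, by Proposition 8 and the standard estimate $\mathbb E\exp(a\Lambda^2)\le(1-2a)^{-1/2}$ for $0\le a<1/2$.

For (b), Jensen's inequality and (a) give $\gamma\,\mathbb E_{p\in S}|F(p)|^2\le\log(C_\gamma K)$. Take $\gamma=1/(2+\varepsilon)$ and apply duality. $\square$

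*Proof of Corollary 2.* Take maximal $1/U$-dissociated subsets $\mathcal D$ of $\Gamma$ and $\mathcal D'$ of $\Gamma\cap U^{-1}\mathbb Z$. By maximality, each point of either set is at distance less than $1/U$ from the corresponding span. In the second case that distance must be zero.

To bound the sizes, apply Theorem 1(b) to $f=1_S$ with $N+U$ in place of $N$, and use $\pi(N+U)\ll(1+U/N)\pi(N)$. $\square$

## 4. Two combinatorial lemmas

For polynomial sequences the Fourier coefficient at $a/q$ can have size $q^{-1/2}$, and the sum over $q$ in the preceding argument diverges. We treat small and large prime powers separately. The first lemma removes the small ones.

**Lemma 9.** Let $x_1,\dots,x_d$ be $\delta$-dissociated. Let $W,L$ be positive integers with $3d^2WL\le2^{d/2}$. Then there is a set $I$ with $|I|>d/30$ such that $(Wx_i)_{i\in I}$ is $WL\delta$-dissociated.

*Proof.* Put $y_i=Wx_i$ and $\eta=WL\delta$, and suppose there is no such $I$.

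Let $n\in\mathbb Z_{\ge0}^d$ have $\sum n_i\le d$ and more than $d/30$ nonzero entries. Then some $u\ne0$ supported in $\operatorname{supp}n$ has $\|u\cdot y\|<\eta$. Changing sign, assume $\sum u_i\le0$, so that $u$ has a negative entry. Replace $n$ by $n+tu$, where $t=\min\{n_i:u_i=-1\}$. The entries stay nonnegative, their sum does not increase, and the support shrinks. The point $n\cdot y$ moves by less than $d\eta$.

Starting from any $n\in\{0,1\}^d$, we reach in at most $d$ steps a vector with sum at most $d$ and at most $d/30$ nonzero entries. The number of such vectors is at most
$$\sum_{j\le d/30}\binom dj^2\le(30\mathrm e)^{d/15}<2^{d/2}.$$
So the $2^d$ subset sums of the $x_i$ lie in fewer than $2^{d/2}W$ arcs of length $2d^2L\delta$. Each arc contains at most $3d^2L$ of them. This contradicts the hypothesis. $\square$

The second lemma says that a signed sum of $k$ elements is rarely near a fraction whose denominator has fewer than $k$ prime factors.

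**Lemma 10.** Let $y_1,\dots,y_d$ be $\eta$-dissociated. Let $k\ge1$, $0\le j\le k$ and $4k\le\log Q\le d/4$. Let $\mathcal E$ be the set of $u$ with $|u|=k$ such that $u\cdot y$ is within $\eta/2$ of a reduced fraction with denominator $q\le Q$ and $\omega(q)\le j$. Then, with $C$ absolute,
$$|\mathcal E|\le C^k\Big(\frac dk\Big)^j\Big(\frac{\log Q}k\Big)^{k-j}.$$

*Proof.* For each $u\in\mathcal E$, fix such a fraction $\alpha(u)$, and let $\Pi(u)$ be the set of primes dividing its denominator.

Put $\tau=k/\log Q\le1/4$. Choose $I\subset\{1,\dots,d\}$ by including each index independently with probability $\tau$. Let $\mathcal E(I)$ consist of the $u\in\mathcal E$ supported in $I$, and let $V(I)$ be the number of distinct sets $\Pi(u)$ with $u\in\mathcal E(I)$. We estimate $\mathbb EV(I)$ in two ways.

*Lower bound.* Let $\tilde p$ be the least power of $p$ that is at least $Q^{1/k}$. Suppose $q\le Q$ has set of prime factors $\Pi$, with $|\Pi|\le k$. Let $\tilde q$ be its least multiple of the form $\prod_{p\in\Pi}\tilde p^{\,v_p}$. Then
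$$\tilde q\le q\prod_{p\in\Pi}(\tilde p/p)\le Q^2,$$
so $\sum v_p\le2k$. Thus $\Pi$ leaves at most $4^k$ possibilities for $\tilde q$.

Fix $u\in\mathcal E$, and consider $u'\in\mathcal E$ with $\Pi(u')=\Pi(u)$. There are at most $4^k$ choices for its $\tilde q$, and $3^k$ choices for its restriction to $\operatorname{supp}u$. Once these are fixed, the remaining part of $u'\cdot y$ lies within $\eta/2$ of a fixed coset of $\tilde q^{-1}\mathbb Z$. Lemma 5 gives
$$\sum_{u':\,\Pi(u')=\Pi(u)}\tau^{|\operatorname{supp}u'\setminus\operatorname{supp}u|}\le4\cdot12^kQ^{16\tau}\le C^k.$$

Let $n(u,I)$ count the $u'\in\mathcal E(I)$ with $\Pi(u')=\Pi(u)$. The left side above is the expectation of $n(u,I)$ conditional on $u\in\mathcal E(I)$. Since $V(I)=\sum_{u\in\mathcal E(I)}1/n(u,I)$, Jensen's inequality yields
$$\mathbb EV(I)\ge C^{-k}\tau^k|\mathcal E|.\tag{6}$$

*Upper bound.* Fix $I$ with $V=V(I)\ge1$. Choose $u^1,\dots,u^V\in\mathcal E(I)$ with distinct sets $\Pi_t=\Pi(u^t)$. Put $m=\lfloor d/(4\log Q)\rfloor\ge1$, and let $Z$ count the solutions of
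$$u^{t_1}+\dots+u^{t_m}=u^{t_{m+1}}+\dots+u^{t_{2m}}.$$
Each side is a vector in $\mathbb Z^I$ of $\ell^1$-norm at most $km$. There are at most $2^{km}\sum_{n\in\mathbb Z^I}2^{-\|n\|_1}=2^{km}3^{|I|}$ such vectors. By Cauchy–Schwarz,
$$Z\ge V^{2m}2^{-km}3^{-|I|}.$$

For any solution, the corresponding signed sum of the fractions $\alpha(u^{t_i})$ is within $m\eta$ of an integer. Its denominator is at most $Q^{2m}$. Since
$$m\eta Q^{2m}\le(d/16)\,2^{-d}\exp(d/2)<1,$$
this sum is an integer. Therefore no prime belongs to $\Pi_{t_i}$ for exactly one index $i$.

Let $Y_p$ be independent variables, equal to $2$ with probability $1/3$ and to $-1$ otherwise. They have mean zero, and all their other moments are at least $1$. Hence
$$Z\le\mathbb E\Big(\sum_{t\le V}\prod_{p\in\Pi_t}Y_p\Big)^{2m}.$$
Given the $Y_p$, choose independent signs $r_p$ with means $Y_p/2$. Unconditionally these signs are independent and uniform. Jensen's inequality and (2) give
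$$Z\le\mathbb E\Big(\sum_{t\le V}2^{|\Pi_t|}r_{\Pi_t}\Big)^{2m}\le\big((8m)^jV\big)^m.$$

Comparing the two bounds for $Z$, we obtain $V(I)\le2^k3^{|I|/m}(8m)^j$. Since $m\ge d/(8\log Q)$,
$$\mathbb E\,3^{|I|/m}=\big(1+\tau(3^{1/m}-1)\big)^d\le\exp(2\tau d/m)\le\exp(16k).$$
Also $8m\le2\tau d/k$. Thus $\mathbb EV(I)\le C^k(\tau d/k)^j$, and (6) completes the proof. $\square$

## 5. Polynomial sequences

In this section all constants may depend on $P$. We use the following classical estimates.

* **Weyl** (see [GT2, Lemma 4.4]). Let $g$ be a real polynomial of degree $D$ with leading coefficient $\alpha$. If $|\mathbb E_{n\le N}e(g(n))|\ge\Delta$, where $0<\Delta<1/2$, then some positive integer $q\ll\Delta^{-O_D(1)}$ has $\|q\alpha\|\ll\Delta^{-O_D(1)}N^{-D}$.
* **Hua** [H]. For $g\in\mathbb Z[t]$ of degree at most $D$, we have $|\mathbb E_{n\bmod p^v}e(g(n)/p^v)|\ll_D(p^v/c)^{-1/D}$. Here $c$ is the greatest common divisor of $p^v$ and the nonconstant coefficients of $g$.
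* **Weil.** If $v=1$, $c=1$ and $p>D$, the same mean has modulus at most $(D-1)p^{-1/2}$.

Let $\sigma\le1/50$ be a sufficiently small positive constant. Define $\nu$ as in Section 3, with $z=1$ if $\Omega=\{1,\dots,N\}$ and $z=N^\sigma$ if $\Omega$ is the set of primes. Let $\mu$ be the image under $P$ of the measure $\nu(n)/N$ on $\{1,\dots,N\}$. The law of $P(n)$, for uniform $n\in\Omega$, is at most $C\mu$. Put
$$\kappa(p^v)=\min(p^{-1/2},p^{-v/D}).$$

**Lemma 11.** There is a constant $B\ge1$ such that the following holds for large $N$. If $|\hat\mu(\alpha)|\ge N^{-\sigma}$, then $\alpha=a/q+\xi$, where $(a,q)=1$ and
$$|\hat\mu(\alpha)|\ll(1+N^D|\xi|)^{-1/D}\prod_{p^v\parallel q}B\kappa(p^v).\tag{7}$$
For such $\alpha$ we also have
$$q(1+N^D|\xi|)\ll|\hat\mu(\alpha)|^{-2D}.\tag{8}$$
In particular, $\hat\mu=O(1)$ everywhere.

*Proof.* The term $G1_{[1,z]}$ contributes $O(N^{-1/2})$ to $\hat\mu$. By its definition, $\beta(n)$ is a combination of exponentials $e(bn/l)$ with $l\le z^2$, whose coefficients have total modulus at most $z^2$. So for some $b/l$,
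$$|\mathbb E_{n\le N}e(\alpha P(n)+bn/l)|\gg N^{-3\sigma}.$$
Since $D\ge2$ and $\sigma$ is small, Weyl's estimate gives $\alpha=a/q+\xi$ with $(a,q)=1$ and $q,\,N^D|\xi|\le N^{1/10}$.

For each exponential, split $n$ into classes modulo $ql$ and compare the sum with an integral. The total error is $O(z^4q(1+N^D|\xi|)/N)$. Hence
$$\hat\mu(\alpha)=\mathfrak S\cdot\frac1N\int_0^Ne(\xi P(t))\,dt+O(N^{-1/2}),$$
where $\mathfrak S$ is the mean of the periodic function $\beta(n)e(aP(n)/q)$. The error term is at most $|\hat\mu(\alpha)|/2$. By van der Corput's lemma, the normalised integral is $O((1+N^D|\xi|)^{-1/D})$.

Insert $\beta=\sum w(l)c_l$ into $\mathfrak S$, and apply the Chinese remainder theorem. As $c_p=p1_{p\mid n}-1$ has mean zero, only $l\mid q$ contribute. Lemma 7 gives
$$|\mathfrak S|\le\prod_{p^v\parallel q}\Big(|E_p|+\frac3{p-1}|E_p'-E_p|\Big).$$
Here $E_p$ and $E_p'$ are the means of $e(a_pP(n)/p^v)$ and $e(a_pP(pn)/p^v)$, for some $a_p$ prime to $p$.

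Hua's estimate gives $E_p\ll p^{-v/D}$ and $E_p'\ll p^{1-v/D}$. Trivially $|E'_p|\le1$. We also have $E_p\ll p^{-1/2}$, which needs proof only for large $p$. For $v=1$ it is Weil's bound. For $v\ge2$, averaging over shifts of $n$ by multiples of $p^{v-1}$ shows that only $n$ with $p\mid P'(n)$ contribute, so $E_p\ll1/p$. Each local factor is therefore $O(\kappa(p^v))$, proving (7).

Finally, $B\kappa(p^v)\le p^{-v/(2D)}$ for all but finitely many prime powers. This gives (8), and also shows that every subproduct in (7) is $O(1)$. $\square$

**Proposition 12.** Let $C_0$ be a sufficiently large constant. Let $\mathcal X$ be $\delta$-dissociated, of size
$$d_0\ge C_0\Big(1+\log\Big(1+\frac1{\delta N^D}\Big)\Big).$$
Then $\mathcal X$ has a subset $\{x_1,\dots,x_d\}$ with $d>d_0/30$ such that
$$\sum_{|u|=k}|\hat\mu(u\cdot x)|\le(Cd/k)^{k/2}\qquad(1\le k\le d).\tag{9}$$

*Proof.* The hypothesis gives $\delta N^D\ge2^{-d_0/8}$. As $\delta\le2^{-d_0}$, we have $N^D\ge2^{7d_0/8}$. In particular, $N$ is large. Put
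$$Y=\frac{d_0}{16D},\qquad W=\operatorname{lcm}(1,\dots,\lfloor Y\rfloor)^D\le4^{DY}=2^{d_0/8},\qquad L=\lceil2^{d_0/4}\rceil.$$
Lemma 9 supplies $x_1,\dots,x_d\in\mathcal X$, with $d>d_0/30$, such that the points $y_i=Wx_i$ are $\eta$-dissociated, where
$$\eta=WL\delta\ge2^{d_0/8}WN^{-D}.$$

The choice of $W$ ensures that
$$p^v\nmid W\quad\Longrightarrow\quad\kappa(p^v)\le Y^{-1/2}.\tag{10}$$
This is clear for $p>Y$. For $p\le Y$, the largest power $p^s\le Y$ is at least $\sqrt Y$, and $p^v\nmid W$ means $v>Ds$.

Fix $k$ and put $R=d/k$. There are at most $(6R)^k$ vectors with $|u|=k$. So (9) is trivial for bounded $R$, and we may assume that $R$ exceeds a large constant. Put $Q=R^{2Dk}$. Since $k\log R=d(\log R)/R$ and $\log N\gg d$, we then have
$$4k\le\log Q\le d/100,\qquad R^{-k/2}\ge N^{-\sigma}.$$

The terms with $|\hat\mu(u\cdot x)|\le R^{-k/2}$ contribute at most $6^kR^{k/2}$.

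For any other term, Lemma 11 gives $u\cdot x=a/q+\xi$ with $q,\,N^D|\xi|\le Q$. Thus $u\cdot y=Wa/q+W\xi$, and
$$|W\xi|\le Q\,2^{-d_0/8}\eta\le\eta/2.$$
The reduced denominator of $Wa/q$ is $q'=q/(q,W)\le Q$. By (7) and (10),
$$|\hat\mu(u\cdot x)|\ll b^{\omega(q')},\qquad b=BY^{-1/2}.$$
Here $b\le1$ and $b\ll R^{-1/2}$.

Use the trivial count when $\omega(q')\ge k$, and Lemma 10 when $\omega(q')=j<k$. The remaining terms contribute at most
$$C^k\sum_{j=0}^kR^j(\log R)^{k-j}b^j\le C_1^k\sum_{j=0}^kR^{j/2}(\log R)^{k-j}\le C_2^kR^{k/2},$$
since $\log R\le\sqrt R$. This proves (9). $\square$

*Proof of Theorem 3.* We may assume that Proposition 12 applies, since otherwise the bound already holds. Take the subset it provides. Choose $|\zeta_i|=1$ with $\zeta_i\hat f_P(x_i)=|\hat f_P(x_i)|$, and put $F(n)=\sum_{i\le d}\zeta_ie(x_in)$.

For $t>0$ and $|a|\le1$, convexity gives $\exp(ta)\le(\cosh t)(1+a\tanh t)$. Multiply these inequalities over $i$, expand, and apply (9) together with $\hat\mu(0)\ll1$. We obtain
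$$\int\exp(t\operatorname{Re}F)\,d\mu\ll\exp(t^2d/2)\Big(1+\sum_{k\ge1}(Ct^2d/k)^{k/2}\Big)\ll\exp(C't^2d).$$
The last step uses $(a/k)^{k/2}\le2^{-k}\exp(2a)$ for $a\ge0$.

The same bound holds for $-F$ and $\pm iF$. By Markov's inequality, $\mu(|F|\ge s\sqrt d)\ll\exp(-2cs^2)$ for some constant $c>0$ and all $s>0$. Hence
$$\mathbb E_{n\in\Omega}\exp\big(c|F(P(n))|^2/d\big)\ll1.$$
Jensen's inequality gives $\mathbb E_{n\in S}|F(P(n))|^2\ll d\log2K$. Therefore
$$\frac{d\,|S|^{1/2}\|f\|_2}A\le\sum_{n\in S}f(n)F(P(n))\ll\|f\|_2\,\big(|S|\,d\log2K\big)^{1/2}.$$
So $|\mathcal X|<30d\ll A^2\log2K$.

For the last assertion, take $f=1_S$ and a maximal $N^{-D}$-dissociated set of large values, as in Corollary 2. $\square$

*Proof of Theorem 4.* Order $\mathcal X=\{x_1,\dots,x_d\}$ by decreasing $|\hat f_P(x_i)|$. Theorem 3, applied to the first $i$ points, gives
$$|\hat f_P(x_i)|^2\ll i^{-1}|S|\,\|f\|_2^2\log2K.$$
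Summing over $i$ proves the first inequality.

For the second we may assume $N$ is large, since otherwise $d$ is bounded and the claim is trivial. Put $\tau=\sigma/(D\ell)$ and $\rho^2=\tau/2$. By Lemma 6, positivity and (3), it suffices to prove
$$\sum_u(\tau/4)^{|u|}|\hat\mu(u\cdot x)|^2\ll\ell^{\,C}.$$

The terms with $|\hat\mu(u\cdot x)|\le d^{-|u|}$ contribute $O(1)$. Those with $|\hat\mu(u\cdot x)|<N^{-\sigma}$ contribute at most $N^{-2\sigma}2^{\tau d}\le1$, because $2^d\le N^D$.

Every other term is at most $\tau^{|u|}|\hat\mu(u\cdot x)|^{2+1/\ell}$, because $d^{1/\ell}<4$. Group these terms according to the denominator $q$ in Lemma 11 and the least $L\in\{1,2,4,\dots\}$ with $L\ge2N^D|\xi|$. By (7) and Lemma 5, their sum is
$$\ll\sum_LL^{8\tau-2/D}\prod_p\Big(1+B^3\sum_{v\ge1}\kappa(p^v)^{2+1/\ell}p^{8\tau v}\Big).$$

The dyadic sum over $L$ is $O(1)$. Moreover $p^{8\tau v}\le\kappa(p^v)^{-1/(2\ell)}$ and $\sum_v\kappa(p^v)^2\ll1/p$. The product is therefore at most
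$$\prod_p\big(1+Cp^{-1-1/(4\ell)}\big)\ll\ell^{\,C}.\qquad\square$$

## 6. Sharpness

**The order $A^2\log2K$ is optimal.** Let $P$ be any nonconstant integer polynomial, and let $\Omega$ be the integers or the primes up to $N$. Fix positive integers $l,b$. Choose reals $x_{ij}$, for $i\le l$ and $j\le b$, which together with $1$ are linearly independent over $\mathbb Q$. They are $1/N$-dissociated for large $N$.

By the theorems of Weyl and Vinogradov, $(x_{ij}P(n))_{i,j}$ becomes equidistributed in $\mathbb T^{lb}$ as $N\to\infty$. Put
$$S=\Big\{n\in\Omega:\ \sum_{j\le b}\cos(2\pi x_{ij}P(n))>0\ \text{ for every }i\le l\Big\}.$$
Then $K\to2^l$. By symmetry and Khintchine's inequality,
$$\mathbb E_{n\in S}\cos(2\pi x_{ij}P(n))\longrightarrow\frac1b\int_{\mathbb T^b}\Big|\sum_{j\le b}\cos2\pi\theta_j\Big|\,d\theta\asymp b^{-1/2}.$$
So with $A\asymp\sqrt b$ there are $lb\asymp A^2\log2K$ dissociated large values.

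**The factor $\ell^k$ is necessary for squares.** Take $P(t)=t^2$, $S=\{1,\dots,N\}$ and $f=1_S$, so that $K=1$. Put
$$\mathcal X=\{2^i/p:\ 3\le p\le\log N,\ i\ge0,\ 2^{i+1}\le p\}.$$
A nontrivial signed sum equals $\sum_p a_p/p$, with $|a_p|<p$ and some $a_p\ne0$. It is therefore nonzero in $\mathbb T$. Its denominator is at most $\prod_{p\le\log N}p\le N^2$. Thus $\mathcal X$ is $N^{-2}$-dissociated, and $\ell\asymp\log\log N$.

Fix $k$. If $I$ selects $k$ elements with distinct denominators $p_1,\dots,p_k$, then $x_I$ has odd reduced denominator $q=p_1\cdots p_k$. The evaluation of Gauss sums gives $|\hat f_P(x_I)|=Nq^{-1/2}+O(q)$. By Mertens' theorem, for large $N$,
$$\sum_{|I|=k}|\hat f_P(x_I)|^2\gg_kN^2\sum_{3\le p_1<\dots<p_k\le\log N}\ \prod_{i=1}^k\frac{\log p_i}{p_i}\gg_k|S|\,\|f\|_2^2\,\ell^{\,k}.$$

For bounded $K$, the first inequality of Theorem 4 is therefore sharp for the squares, and the second is sharp up to a factor $O_k((\log\ell)^k)$. I do not know whether $\ell\log2K$ in the first inequality can be replaced by $\ell+\log2K$.

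## References

[Be] B. Bedert, *On unique sums in Abelian groups*, arXiv:2303.15134.

[BM] T. Bloom and J. Maynard, *A new upper bound for sets with no square differences*, arXiv:2011.13266.

[B1] J. Bourgain, *On Λ(p)-subsets of squares*, Israel J. Math. 67 (1989).

[B2] J. Bourgain, *Roth's theorem on progressions revisited*, J. Anal. Math. 104 (2008).

[C] M.-C. Chang, *A polynomial bound in Freiman's theorem*, Duke Math. J. 113 (2002).

[G] B. Green, *Roth's theorem in the primes*, Ann. of Math. 161 (2005).

[GT1] B. Green and T. Tao, *Restriction theory of the Selberg sieve, with applications*, J. Théor. Nombres Bordeaux 18 (2006).

[GT2] B. Green and T. Tao, *The quantitative behaviour of polynomial orbits on nilmanifolds*, Ann. of Math. 175 (2012).

[H] L.-K. Hua, *On an exponential sum*, J. Chinese Math. Soc. 2 (1940).

[O] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

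[R1] O. Ramaré, *Rudin Inequality, Chang Theorem, primes and squares*, arXiv preprint, January 2025.

[R2] O. Ramaré, *Notes on restriction theory in the primes*, Israel J. Math.

[RR] O. Ramaré and I. Z. Ruzsa, *Additive properties of dense subsets of sifted sequences*, J. Théor. Nombres Bordeaux 13 (2001).

[Sa] T. Sanders, *On certain other sets of integers*, arXiv:1007.5444.

[Sh] I. D. Shkredov, *On sumsets of dissociated sets*, arXiv:0712.1074.
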